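\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\diam}{diam}

\title[Finite height and quasiconvexity]{A short proof that finite height implies quasiconvexity in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Tran and Yang showed that, for a compact orientable $3$--manifold $M$ with no Sol summand, the strongly quasiconvex subgroups of $\pi_1(M)$ are exactly the finitely generated subgroups of finite height. We give a short proof of this theorem. It rests on an elementary procedure for gluing contracting maps along an acylindrical tree, which treats graph manifolds, mixed manifolds, higher genus boundary and connected sums at the same time. We also recover their description of the strongly quasiconvex subgroups of graph manifold groups.
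\end{abstract}

\maketitle

\section{Introduction}

The way a subgroup sits in a Cayley graph limits how much its conjugates can overlap. A subgroup $H\le G$ has \emph{finite height} if there is an $n$ such that $\bigcap_{i=0}^{n} g_iHg_i^{-1}$ is finite whenever the cosets $g_0H,\dots,g_nH$ are distinct. Gitik, Mitra, Rips and Sageev \cite{GMRS} established this property for quasiconvex subgroups of hyperbolic groups, and Swarup asked whether it characterizes them among finitely generated subgroups. For general groups one uses the following notion, studied by Tran \cite{Tra19}.

\begin{defn}
A subgroup $H$ of a finitely generated group $G$ is \emph{strongly quasiconvex} if, for all $\kappa\ge1$ and $\epsilon\ge0$, the $(\kappa,\epsilon)$--quasi-geodesics of a Cayley graph of $G$ that begin and end in $H$ stay within a distance $R(\kappa,\epsilon)$ of $H$. An element of infinite order is \emph{Morse} if it generates a strongly quasiconvex subgroup.
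\end{defn}

Such subgroups are finitely generated and of finite height \cite[Theorem 1.2]{Tra19}. Nguyen, Tran and Yang determined when the converse holds in $3$--manifold groups. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.4]{NTY}}]\label{thm:main}
Suppose that $M$ is a compact, connected, orientable $3$--manifold and that no summand of its sphere-disc decomposition is a closed Sol manifold. For a finitely generated subgroup $H\le\pi_1(M)$, finite height is equivalent to strong quasiconvexity.
\end{thm}

The hypothesis on Sol summands is necessary \cite[Proposition 1.3]{NTY}. Our argument also gives the more precise result for graph manifolds on which the original proof was built.

\begin{cor}[{\cite[Theorem 1.7]{NTY}}]\label{cor:graph}
Let $M$ be a non-geometric graph manifold and $T$ the Bass--Serre tree of its torus decomposition. For a finitely generated subgroup $1\ne H\le\pi_1(M)$ of infinite index, the following conditions are equivalent, and they imply that $H$ is free:
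\begin{enumerate}
\item $H$ is strongly quasiconvex;
\item $H$ has finite height;
\item every nontrivial element of $H$ is Morse in $\pi_1(M)$;
\item the orbit maps $H\to T$ are quasi-isometric embeddings.
\end{enumerate}
\end{cor}

The proof in \cite{NTY} goes through the classes of $3$--manifolds one at a time. Graph manifolds are handled with Scott cores, the Kapovich--Leeb reduction to flip manifolds \cite{KL} and Sisto's path systems \cite{Sis18}. Mixed manifolds require in addition the distortion theorem of Nguyen and Sun \cite{NS}, relative hyperbolicity \cite{Dah}, and Tran's criterion for relatively hyperbolic groups \cite{Tra19}. Higher genus boundary is capped off with hyperbolic manifolds, and free products need a further reduction. Nguyen and Yang \cite{NY} later extended the path system method to Croke--Kleiner admissible groups. The graph manifold step can now be replaced by a theorem of Abbott and Manning \cite[Theorem 1.5]{AM}. Applied to the Bass--Serre tree, however, that theorem only covers subgroups that act properly, so the other steps remain.

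We use none of these results. We cut $M$ along spheres, discs and tori all at once, and obtain a single acylindrical action on a tree. We then build an $H$--equivariant map that sends every ball far from $H$ to a set of bounded diameter. On a Seifert piece this map is essentially constant or the identity. On a hyperbolic piece it is a nearest point projection in $\HH^3$. Proposition~\ref{prop:glue} glues these maps, and strong quasiconvexity follows without first proving that $H$ is undistorted. The only deep inputs are geometrization and the description of finitely generated subgroups of geometrically finite Kleinian groups (Theorems~\ref{thm:geom} and~\ref{thm:tame}). Both are also needed in \cite{NTY}.

Several ideas come from earlier work. Dru\c{t}u, Mozes and Sapir \cite[Theorem 4.1]{DMS} derived the Morse property of cyclic subgroups from acylindricity on a tree, and this principle was developed in \cite{Sis16,AM}. The projection in \cite{NTY} for graph manifolds is defined, like ours, by first projecting to an invariant subtree. The additional point in Proposition~\ref{prop:glue} is that $H$ may have infinite vertex and edge stabilizers, which is what allows one argument to cover every case.

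\subsection*{Overview}
Section~\ref{sec:prelim} contains the facts we need about height and a criterion for strong quasiconvexity. In Section~\ref{sec:trees} we construct the maps on vertex spaces and glue them. Theorem~\ref{thm:main} and Corollary~\ref{cor:graph} are proved in Section~\ref{sec:manifolds}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite height subgroups}
Arguments of the following kind appear in \cite[Appendix]{Tra17} and \cite[Section 2]{NTY}.

\begin{lem}\label{lem:height}
Let $H$ have finite height in $G$, and let $A\le G$.
\begin{enumerate}
\item If $A$ normalizes an infinite subgroup of $H$, then $H\cap A$ has finite index in $A$.
\item If $A$ has an infinite cyclic normal subgroup, then $H\cap A$ is finite or has finite index in $A$.
\item If $A$ is infinite, then the elements $g$ for which $H\cap gAg^{-1}$ has finite index in $gAg^{-1}$ lie in finitely many cosets $Hg$.
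\end{enumerate}
\end{lem}

\begin{proof}
(1) The infinite subgroup lies in $aHa^{-1}$ for every $a\in A$, so there are only finitely many cosets $aH$.

(2) Let $\langle t\rangle$ be infinite and normal in $A$, and suppose that $H\cap A$ is infinite. The elements of $H\cap A$ that commute with $t$ form an infinite subgroup, which is normalized by $\langle t\rangle$. By (1), $t^m\in H$ for some $m\ge1$. Since $A$ normalizes $\langle t^m\rangle$, we may apply (1) again.

(3) For each such $g$ the group $g^{-1}Hg\cap A$ has finite index in $A$. Any finite intersection of these groups is therefore infinite, and so the number of cosets $g^{-1}H$ is bounded.
\end{proof}

The next lemma is the easy direction of Theorem~\ref{thm:main}. We include a proof for completeness.

\begin{lem}[\cite{Tra19}]\label{lem:converse}
Strongly quasiconvex subgroups have finite height.
\end{lem}

\begin{proof}
Suppose that $g_1H,\dots,g_nH$ are distinct and that $\bigcap g_iHg_i^{-1}$ is infinite. Put $s=\max|g_i|$ and choose $l$ in this intersection with $|l|\ge8s$. Let $\gamma$ be a geodesic from $1$ to $l$, with midpoint $z$.

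Fix $i$. The points $a=g_i$ and $b=lg_i$ lie in $g_iH$, within $s$ of $1$ and $l$ respectively. Let $a',b'$ be nearest points to them on $\gamma$. Then the subsegment $[a',b']$ of $\gamma$ contains $z$ and has length $\ell\ge4s$. The path $[a,a'][a',b'][b',b]$ is a $(3,0)$--quasi-geodesic. Indeed, for $x\in[a,a']$ and $y\in[a',b']$ we have $d(x,a')\le d(x,y)$ and hence $d(a',y)\le2d(x,y)$. The other end is symmetric. A subpath joining the two outer segments has length at most $\ell+2s\le3(\ell-2s)$, and its endpoints are at least $\ell-2s$ apart.

Thus each of the disjoint sets $g_iH$ meets the ball of radius $R(3,0)$ about $z$. This bounds $n$.
\end{proof}

\subsection{Contractions and strongly quasiconvex subgroups}
If a group $K$ acts on a set, we call an invariant subset \emph{$K$--finite} if it consists of finitely many orbits. We identify a connected, locally finite graph $X$ with its vertex set, and write $d$ for its path metric. If $Y\subset X$ is $K$--finite, then so are the $r$--neighborhood of $Y$ and the set of pairs in $Y\times Y$ at distance at most $r$.

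\begin{defn}
Let $K$ act on $X$, and let $Y\subset X$ be invariant. A \emph{$K$--contraction} of $Y$ is a $K$--equivariant map $\pi\colon Y\to Y$ with $K$--finite image for which there is a constant $C$ with the following property. For every $r$ there is a $K$--finite set $E$ such that
\[
d(\pi(x),\pi(y))\le C\qquad\text{whenever } x,y\in Y,\ x\notin E,\ d(x,y)\le r .
\]
\end{defn}

Note that $C$ is independent of $r$, and that distances are always measured in $X$. The following is a form of the standard fact that contracting sets are Morse; compare \cite{ACGH}.

\begin{lem}\label{lem:morse}
Let $G$ act freely on $X$ with finitely many orbits, and let $H\le G$. If $X$ has an $H$--contraction, then $H$ is strongly quasiconvex in $G$.
\end{lem}

\begin{proof}
Fix $o\in X$. The orbit map $G\to X$ is a quasi-isometry. After sampling a quasi-geodesic at unit intervals, it is enough to bound $d(x_i,Ho)$ in terms of $\lambda\geq 1$, for sequences $x_0,\dots,x_n$ with $x_0,x_n\in Ho$ and
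\[
|i-j|/\lambda-\lambda\le d(x_i,x_j)\le\lambda|i-j| .
\]
Let $\pi$ be an $H$--contraction with constant $C$. Choose a positive integer $m\ge2\lambda C$, and let $E$ be the set given for $r=\lambda m$, enlarged to contain $Ho$. The $H$--invariant functions $d(x,\pi(x))$ and $d(x,Ho)$ are bounded on $E$, say by $\beta$.

Let $i<j$ be consecutive times at which the sequence lies in $E$, and suppose that $j-i>m$. Cut $[i,j]$ at $i+m,i+2m,\dots$ into at most $(j-i)/m+1$ intervals. Each has an endpoint at which the sequence is outside $E$. Hence
\[
\frac{j-i}{\lambda}-\lambda\le d(x_i,x_j)\le2\beta+C\Bigl(\frac{j-i}{m}+1\Bigr)\le 2\beta+C+\frac{j-i}{2\lambda}.
\]
So in all cases $j-i\le N:=\max\{m,\,2\lambda(2\beta+C+\lambda)\}$, and the whole sequence lies within $\beta+\lambda N$ of $Ho$.
\end{proof}

\section{Strongly quasiconvex subgroups in graphs of groups}\label{sec:trees}

Throughout this section, $G$ is a finitely generated group acting on a tree $T$ without inversions and with finite quotient, and $H$ is a subgroup of $G$. Subscripts denote stabilizers.

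\subsection{Some preparations}
Fix a vertex $v_*\in T$ and a finite generating set $\Sigma\not\ni1$ of $G$. Choose a finite subtree $T_0$ that contains $v_*$ and $\Sigma v_*$ and satisfies $GT_0=T$. Let $X$ be the graph $G\times T_0$ with an extra edge from $(g,\sigma v_*)$ to $(g\sigma,v_*)$ for all $g\in G$ and $\sigma\in\Sigma$. Then $X$ is connected and locally finite, and $G$ acts freely on it with finitely many orbits. The map $p\colon X\to T$ given by $p(g,t)=gt$ is equivariant, is onto on vertices and edges, and sends each edge to an edge or a vertex.

For a vertex $v$ of $T$ put $X_v=p^{-1}(v)$. For an oriented edge $e=(v,w)$, let $X_e$ be the set of vertices of $X_v$ that have a neighbor in $X_w$. For all vertices $u,w$ of $T$ and all $r$,
\begin{equation}\label{eq:pairs}
\{(x,y)\in X_u\times X_w : d(x,y)\le r\}\quad\text{is $(G_u\cap G_w)$--finite.}
\end{equation}
Indeed, these pairs lie in finitely many $G$--orbits, and an element carrying one of them to another fixes $u$ and $w$. In particular $X_v$ is $G_v$--finite and $X_e$ is $G_e$--finite. As $T/G$ is finite, the sets $X_e$ with $G_e$ finite have uniformly bounded diameter.

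\begin{defn}
A vertex $v$ of $T$ is \emph{good} if $X_v$ has an $H_v$--contraction $\pi_v$ such that $\diam\pi_v(X_e)$ is uniformly bounded over all edges $e$ that start at $v$ and have $H_e=1$.
\end{defn}

\subsection{Contractions of vertex spaces}

\begin{lem}\label{lem:easy}
If $H_v$ is finite or has finite index in $G_v$, then $v$ is good.
\end{lem}

\begin{proof}
If $H_v$ is finite, take any equivariant map from $X_v$ onto one $H_v$--orbit; its image is finite. If $H_v$ has finite index, take the identity, with $E=X_v$. In this case $H_e=1$ forces $G_e$ to be finite.
\end{proof}

By a Kleinian group we mean a torsion-free discrete group of orientation-preserving isometries of $\HH^3$. We recall one property of a geometrically finite Kleinian group $K$ (see \cite{Bow}). It has finitely many orbits of parabolic fixed points. Moreover, let $Q$ be the convex hull of its limit set, and let $U$ be the union of an invariant family of disjoint open horoballs, one at each parabolic fixed point. Then $(Q- U)/K$ is compact.

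\begin{lem}\label{lem:hyp}
Suppose that $\Gamma=G_v$ is a geometrically finite Kleinian group, that $\Gamma_\xi\cong\Z^2$ for each parabolic fixed point $\xi$, and that each nontrivial edge group at $v$ equals some $\Gamma_\xi$. Suppose that $K=H_v$ is geometrically finite and that each $K_\xi$ is trivial or has finite index in $\Gamma_\xi$. Then $v$ is good.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:easy} we may assume that $K$ is infinite. Choose a point $o\in X_v$ and a $\Gamma$--equivariant map $f\colon X_v\to\HH^3$. For $x,y\in X_v$,
\begin{equation}\label{eq:compare}
\text{a bound on one of $d(x,y)$ and $d_{\HH}(f(x),f(y))$ gives a bound on the other,}
\end{equation}
because either bound confines $(x,y)$ to a $\Gamma$--finite set.

Choose a $\Gamma$--invariant family of disjoint open horoballs $B_\xi$, one at each parabolic fixed point of $\Gamma$, that misses $f(X_v)$. Let $U$ be the union of those $B_\xi$ with $K_\xi\ne1$, let $Q$ be the convex hull of the limit set of $K$, and put
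\[
Z=Q\cup\overline U .
\]
If $K$ is parabolic, then $Q$ is empty and $Z$ is a closed horoball. Otherwise each horoball of $U$ meets $Q$, so any two points of $Z$ are joined in $Z$ by at most three geodesic segments. In both cases $Z$ is closed and quasiconvex. Let $\rho\colon\HH^3\to Z$ be a $K$--equivariant choice of nearest point. By the usual thin quadrilateral argument \cite[Chapter 10]{CDP}, there is $D>0$ such that
\begin{enumerate}
\item[(a)] $d_{\HH}(\rho(a),\rho(b))\le d_{\HH}(a,b)+D$ for all $a,b\in\HH^3$;
\item[(b)] $\diam\rho(W)\le D$ for every convex set $W$ with $d_{\HH}(W,Z)\ge D$.
\end{enumerate}

The group $K$ acts cocompactly on $Q- U$. When $K_\xi\ne1$, the group $K_\xi$ has rank two and so acts cocompactly on $\partial B_\xi$. Hence $Z- U$ lies in the $s$--neighborhood of $f(Ko)$ for some $s$. For $x\in X_v$ the point $f(x)$ is outside the open subset $U$ of $Z$, and therefore so is $\rho f(x)$. We can thus choose a $K$--equivariant map $\pi_v\colon X_v\to Ko$ with
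\[
d_{\HH}\bigl(f\pi_v(x),\rho f(x)\bigr)\le s .
\]
By \eqref{eq:compare}, to bound the diameter of the image of a set under $\pi_v$, it is enough to bound the diameter of its image under $\rho f$.

\emph{The map $\pi_v$ is a contraction.} Given $r$, there is $r'$ such that $f$ sends the $r$--ball about any $x$ in $X_v$ into the $r'$--ball about $f(x)$. By (b), $\rho$ sends the latter ball to a set of diameter at most $D$, unless $d_{\HH}(f(x),Z)<r'+D$. In the exceptional case $d_{\HH}(f(x),f\pi_v(x))<r'+D+s$. By \eqref{eq:compare}, $x$ then lies in a bounded neighborhood of $Ko$, which is $K$--finite.

\emph{Edges with $H_e=1$.} If $G_e=1$, then $X_e$ is uniformly bounded and (a) applies. Otherwise $G_e=\Gamma_\eta$ with $K_\eta=1$. Then $B_\eta$ is disjoint from $U\cup f(X_v)$, and the $s$--neighborhood of this union contains $Z$. So the horoball $B'_\eta$ of points at depth at least $s+D$ in $B_\eta$ is at distance at least $D$ from $Z$. The pairs $(e,x)$ with $e$ starting at $v$ and $x\in X_e$ form a $\Gamma$--finite set. Hence $f(X_e)$ lies within a distance $t$ of $B'_\eta$, where $t$ does not depend on $e$. By (a) and (b), $\diam\rho f(X_e)\le2t+3D$.
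\end{proof}

\subsection{Gluing contractions}

\begin{prop}\label{prop:glue}
Let $S\subset T$ be an $H$--invariant subtree with $S/H$ finite. Assume that:
\begin{enumerate}
\item there is $k\ge1$ such that $G_u\cap G_w=1$ whenever $d_T(u,w)=k$;
\item $H_e$ is trivial for every edge $e$ not in $S$, and is trivial or of finite index in $G_e$ for every edge $e$ of $S$;
\item every vertex of $S$ is good.
\end{enumerate}
Then $X$ has an $H$--contraction. In particular, $H$ is strongly quasiconvex in $G$.
\end{prop}

\begin{proof}
\textbf{Step 1: the map.} Choose $\pi_v$ for one vertex $v$ in each $H$--orbit in $S$, and put $\pi(hx)=h\pi_v(x)$ for $h\in H$ and $x\in X_v$. This defines $\pi$ on $p^{-1}(S)$, and $\pi(X_v)\subset X_v$ for all $v\in S$.

For an edge $e=(v,w)$ with $v\in S$ and $w\notin S$, let $T_e$ be the component containing $w$ of the complement of the open edge $e$. Let $\pi$ be constant on $p^{-1}(T_e)$, with value in $\pi(X_e)$. Since $H$ permutes these edges freely, the values can be chosen equivariantly. We obtain an equivariant map $\pi\colon X\to X$ with $H$--finite image.

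Collapse each $T_e$ to a leaf, and call the resulting tree $T'$. It contains $S$, and all its other vertices are leaves. We call the preimages in $X$ of the vertices of $T'$ \emph{blocks}.

\textbf{Step 2: two local estimates.} We claim that there is a constant $C$ such that:
\begin{enumerate}
\item[(i)] for every $r$ there is an $H$--finite set $E_r$ such that $d(\pi(x),\pi(y))\le C$ whenever $x,y$ lie in the same block, $d(x,y)\le r$ and $x\notin E_r$;
\item[(ii)] $d(\pi(x),\pi(y))\le C$ whenever $x,y$ are adjacent and lie in different blocks.
\end{enumerate}
Statement (i) holds because $S/H$ is finite, each $\pi_v$ is a contraction, and $\pi$ is constant on the remaining blocks.

For (ii), let $e=(p(x),p(y))$, where we may assume that $p(x)\in S$. If $p(y)\notin S$, then $H_e=1$ and both $\pi(x)$ and $\pi(y)$ lie in $\pi(X_e)$. This set is uniformly bounded, since the vertices of $S$ are good and $S/H$ is finite. If $e$ lies in $S$, it suffices to find a bound depending on $e$, again because $S/H$ is finite. When $H_e=1$, both $\pi(X_e)$ and $\pi(X_{\bar e})$ are bounded, where $\bar e$ is the reversed edge. When $H_e$ has finite index in $G_e$, the adjacent pairs $(x,y)$ over $e$ form an $H_e$--finite set by \eqref{eq:pairs}. Either way we get a bound.

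\textbf{Step 3: a distant ball meets a short segment of blocks.} Let
\[
\mathcal P=\bigl\{(p(a),p(b)) : a,b\in\pi(X),\ d(a,b)\le2kC,\ d_T(p(a),p(b))=k\bigr\}.
\]
This set is $H$--finite, because $\pi(X)$ is. Fix $r$. For $(u,w)\in\mathcal P$, the set $\{x\in X_u: d(x,X_w)\le r\}$ is finite by (1) and \eqref{eq:pairs}. So the union $E'_r$ of these sets is $H$--finite. Let $E$ be the $r$--neighborhood of $E_r\cup E'_r$.

Suppose that $x\notin E$ and $d(x,y)\le r$. A geodesic $\gamma$ from $x$ to $y$ avoids $E_r\cup E'_r$ and has diameter at most $r$. Let $v_0,\dots,v_n$ be the geodesic in $T'$ from the block of $x$ to the block of $y$. For $1\le i\le n$, the path $\gamma$ contains an edge from a point $y_{i-1}$ in the block $v_{i-1}$ to a point $x_i$ in the block $v_i$. Put $x_0=x$ and $y_n=y$. By (i) and (ii), consecutive terms of
\[
\pi(x_0),\ \pi(y_0),\ \pi(x_1),\ \pi(y_1),\ \dots,\ \pi(x_n),\ \pi(y_n)
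\]
are at most $C$ apart.

If $n\ge k+2$, then $v_1,\dots,v_{k+1}$ are not leaves, so they lie in $S$. The points $\pi(x_1)\in X_{v_1}$ and $\pi(x_{k+1})\in X_{v_{k+1}}$ are at most $2kC$ apart, so $(v_1,v_{k+1})\in\mathcal P$. Since $d(x_1,x_{k+1})\le r$, we get $x_1\in E'_r$, a contradiction. Therefore $n\le k+1$, and
\[
d(\pi(x),\pi(y))\le(2k+3)C .
\]
This bound does not depend on $r$, so $\pi$ is an $H$--contraction. The last assertion follows from Lemma~\ref{lem:morse}.
\end{proof}

\section{Finite height subgroups of $3$--manifold groups}\label{sec:manifolds}

\subsection{The tree of a $3$--manifold}
We call a compact orientable $3$--manifold \emph{hyperbolic} if it is not Seifert fibered and its interior is $\HH^3/\Gamma$, where $\Gamma$ is a geometrically finite Kleinian group whose cusps all have rank two and correspond bijectively to the torus boundary components. Boundary components of higher genus are allowed. We quote two theorems.

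\begin{thm}[Jaco--Shalen, Johannson, Thurston, Perelman; see \cite{AFW,Bon,Mor}]\label{thm:geom}
Every compact, orientable, irreducible, $\partial$--irreducible $3$--manifold can be cut along a finite family of disjoint incompressible tori into pieces that are Seifert fibered or hyperbolic.
\end{thm}

\begin{thm}[Agol, Calegari--Gabai, Canary, Thurston]\label{thm:tame}
Let $K$ be a finitely generated subgroup of a geometrically finite Kleinian group $\Gamma$. If $K$ is not geometrically finite, then it is a virtual fiber subgroup. In particular, $K$ then has infinite index in $\Gamma$ and contains an infinite subgroup that is normal in a finite index subgroup of $\Gamma$.
\end{thm}

For finite covolume, this combines tameness \cite{Agol,CG} with the covering theorem \cite{Can}. For infinite covolume, $K$ is always geometrically finite \cite[Proposition 7.1]{Mor}. The standard facts about Seifert fibered spaces used below can be found in \cite{Sco} and \cite[Chapter 1]{AFW}.

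Let $M$ be as in Theorem~\ref{thm:main}, and put $G=\pi_1(M)$. The sphere-disc decomposition gives
\[
G=\pi_1(M_1)*\dots*\pi_1(M_m)*F,
\]
where $F$ is free of finite rank and the $M_i$ are irreducible and $\partial$--irreducible. Cut each $M_i$ as in Theorem~\ref{thm:geom}, using as few tori as possible. Connect the resulting graphs of groups by $m-1$ edges with trivial groups, and add a loop with trivial group for each basis element of $F$. (If $m=0$, start from one vertex with trivial group.) This is a finite graph of groups with fundamental group $G$, in which every edge group is trivial or $\Z^2$. Let $T$ be its Bass--Serre tree.

The following lemma is well known; see \cite{WZ} for closed irreducible manifolds. It is the only place where Sol summands have to be excluded.

\begin{lem}\label{lem:acyl}
If $d_T(u,w)=5$, then $G_u\cap G_w=1$.
\end{lem}

\begin{proof}
Suppose that $g\ne1$ fixes a segment of length $5$. Its edges have nontrivial stabilizers, so we may assume that it lies in the tree of one summand $N=M_i$, whose family of tori is nonempty. Then $N$ is neither Seifert fibered nor Sol. Consequently it is neither a torus bundle nor a union of two twisted $I$--bundles over the Klein bottle.

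By minimality, no piece of $N$ is $T^2\times I$, and Seifert fibrations on the two sides of a torus never have isotopic fibers. So each Seifert piece either has a hyperbolic base orbifold or is the twisted $I$--bundle over the Klein bottle. Call the corresponding vertices \emph{large} and \emph{small}. No two small vertices are adjacent. For a large vertex $v$, let $\Phi_v$ be the group generated by a regular fiber. It is a maximal cyclic subgroup of each adjacent torus group.

At each of the four interior vertices $v$ of the segment, $g$ preserves two distinct boundary planes of the universal cover of the piece. The piece is not hyperbolic, since the stabilizers of distinct parabolic points intersect trivially. If $v$ is large, then $g\in\Phi_v$, since a nontrivial translation along one boundary geodesic of the universal cover of the base preserves no other geodesic.

If two interior vertices $v,v'$ were large and adjacent, then $\Phi_v\cap\Phi_{v'}\ne1$. This would give $\Phi_v=\Phi_{v'}$, contrary to minimality. Thus large and small vertices alternate, and some small vertex $v$ lies between two large interior vertices. Write $G_v=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, with torus subgroup $\langle a,b^2\rangle$. The two neighbors of $v$ are $v'$ and $bv'$, and $\Phi_{v'}=\langle a^ib^{2j}\rangle$ for some coprime $i,j$. Hence
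\[
1\ne g\in\Phi_{v'}\cap b\Phi_{v'}b^{-1}=\langle a^ib^{2j}\rangle\cap\langle a^{-i}b^{2j}\rangle .
\]
It follows that $\Phi_{v'}$ is $\langle a\rangle$ or $\langle b^2\rangle$. These are the fiber groups of the two Seifert fibrations of the small piece, which again contradicts minimality.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:converse}. For the other, let $H$ be finitely generated and of finite height. We check the hypotheses of Proposition~\ref{prop:glue}. Hypothesis (1) is Lemma~\ref{lem:acyl}.

By Lemma~\ref{lem:height}(2), each $H_e$ is trivial or has finite index in $G_e$. By Lemma~\ref{lem:height}(3), each $G$--orbit of edges contains only finitely many $H$--orbits of edges with $H_e\ne1$. Choose a finite subtree $S_0$ that contains a representative of each such $H$--orbit, together with a vertex and its translates by a finite generating set of $H$. Then $S=HS_0$ is a subtree with $S/H$ finite, and hypothesis (2) holds.

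The finitely generated group $H$ is the fundamental group of a finite graph of groups over $S/H$ with finitely generated edge groups. Hence its vertex groups are finitely generated. (Express generators of $H$ as words in this graph of groups. By the normal form theorem, each vertex group is generated by its incident edge groups and the finitely many letters from it that occur.)

Let $v\in S$. If $G_v$ is finite, then $v$ is good by Lemma~\ref{lem:easy}. If $G_v$ is an infinite Seifert group, then a regular fiber generates an infinite cyclic normal subgroup, and $v$ is good by Lemmas~\ref{lem:height}(2) and~\ref{lem:easy}. Finally, let $v$ correspond to a hyperbolic piece. By Lemma~\ref{lem:height}(1), $H_v$ is not a virtual fiber subgroup of $G_v$, so it is geometrically finite by Theorem~\ref{thm:tame}. By Lemma~\ref{lem:height}(2), it meets each maximal parabolic subgroup trivially or in a subgroup of finite index. Thus $v$ is good by Lemma~\ref{lem:hyp}.

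So hypothesis (3) holds, and $H$ is strongly quasiconvex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Here $G=\pi_1(M)$ is torsion-free, all pieces are Seifert fibered, and all edge groups are $\Z^2$. We show that each condition is equivalent to $H$ acting freely on $T$.

Suppose that $H$ acts freely. Being finitely generated, it acts cocompactly on a subtree $S$. So $H$ is free and (4) holds. Lemmas~\ref{lem:easy} and~\ref{lem:acyl} and Proposition~\ref{prop:glue} give (1), and the same argument for the cyclic subgroups of $H$ gives (3). Lemma~\ref{lem:converse} gives (2) from (1).

Conversely, (4) forces each $H_v$ to be finite, hence trivial. Assume (2). If $H_v\ne1$, then $H_v$ has finite index in $G_v$ by Lemma~\ref{lem:height}(2). Then $H_e$ has finite index in $G_e$ for every edge $e$ at $v$, and so $H_w\ne1$ for every neighbor $w$ of $v$. By connectedness, $H_e$ has finite index in $G_e$ for all edges of $T$. Lemma~\ref{lem:height}(3) now shows that $H$ has finite index in $G$, a contradiction. So (2), and hence (1), implies that $H$ acts freely. Applying this to the cyclic subgroups of $H$ shows that (3) does too.
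\end{proof}

\begin{thebibliography}{GMRS98}

\bibitem[AM21]{AM} C.~R. Abbott and J.~F. Manning, \emph{Acylindrically hyperbolic groups and their quasi-isometrically embedded subgroups}, arXiv:2105.02333.

\bibitem[Ago04]{Agol} I.~Agol, \emph{Tameness of hyperbolic $3$-manifolds}, arXiv:math/0405568.

\bibitem[ACGH17]{ACGH} G.~N. Arzhantseva, C.~H. Cashen, D.~Gruber and D.~Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017), 1193--1224.

\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[Bon02]{Bon} F.~Bonahon, \emph{Geometric structures on $3$-manifolds}, in Handbook of Geometric Topology, North-Holland, 2002, 93--164.

\bibitem[Bow93]{Bow} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

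\bibitem[CG06]{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem[Can96]{Can} R.~D. Canary, \emph{A covering theorem for hyperbolic $3$-manifolds and its applications}, Topology 35 (1996), 751--778.

\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Dah03]{Dah} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

\bibitem[DMS10]{DMS} C.~Dru\c{t}u, S.~Mozes and M.~Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010), 2451--2505.

\bibitem[GMRS98]{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998), 321--329.

\bibitem[KL98]{KL} M.~Kapovich and B.~Leeb, \emph{$3$-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

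\bibitem[Mor84]{Mor} J.~W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem[NS20]{NS} H.~T. Nguyen and H.~Sun, \emph{Subgroup distortion of $3$-manifold groups}, Trans. Amer. Math. Soc. 373 (2020), 6683--6711.

\bibitem[NTY21]{NTY} H.~T. Nguyen, H.~C. Tran and W.~Yang, \emph{Quasiconvexity in $3$-manifold groups}, Math. Ann. 381 (2021), 405--437; arXiv:1911.07807.

\bibitem[NY20]{NY} H.~T. Nguyen and W.~Yang, \emph{Croke-Kleiner admissible groups: Property (QT) and quasiconvexity}, arXiv:2009.02863.

\bibitem[Sco83]{Sco} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[Sis16]{Sis16} A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

\bibitem[Sis18]{Sis18} A.~Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. 742 (2018), 79--114.

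\bibitem[Tra17]{Tra17} H.~C. Tran, \emph{Malnormality and join-free subgroups in right-angled Coxeter groups}, arXiv:1703.09032.

\bibitem[Tra19]{Tra19} H.~C. Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019), 1173--1235.

\bibitem[WZ10]{WZ} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\end{thebibliography}

\end{document}
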